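# Existence and stabilization of solitary waves of all quantum numbers in Bose-Einstein condensates with unequal dispersion coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vector solitary waves of the linear limit continuation in harmonically trapped one-dimensional Manakov condensates exist for all quantum numbers and any number of components, and that each of them can be stabilized. For two components with dispersion ratio $\kappa^2$, waves whose more excited component has the smaller chemical potential exist if and only if $\kappa<1$. They are supported by an inverse-square potential at the Thomas-Fermi edge, whose number of levels grows logarithmically with the chemical potential. For almost all dispersion coefficients, every state is spectrally stable on an open parameter set in which the first component is dense and the others are weak. This includes the states $\mathcal S_{25}$ and $\mathcal S_{35}$, for which numerical continuation found no stable interval.

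## I. Introduction

Mixtures of Bose-Einstein condensates support many more solitary waves than a single condensate. Examples in one dimension are dark-anti-dark waves [2,3] and, for unequal dispersion, dark solitons carrying an excited second component [4]. The linear limit continuation [5] organizes such waves by following an oscillator state $|n_1,n_2\rangle$ to a state $\mathcal S_{n_1n_2}$ in the dense Thomas-Fermi (TF) regime.

Wang [1] used it to construct states with $n_2>n_1$ but $\mu_2<\mu_1$, imposing $\kappa<(2n_1+1)/(2n_2+1)$ so that this order already holds at the linear limit. Existence was checked numerically for $n_2\le10$. Stable intervals were found for 20 of 22 states, the exceptions being $\mathcal S_{25}$ and $\mathcal S_{35}$. Later developments of the method concern two dimensions [6].

Rigorous results are available for related problems. Nodal solutions of coupled elliptic systems have been obtained by variational and bifurcation methods [7]. For one trapped component, the TF ground state is known to all orders [8], and excited states have been constructed [9]. The equilibria and frequencies of a dark soliton chain were derived in a variational approximation in [10], extending the single-soliton frequency of [11]. The sound frequencies are treated in [12], and the stabilizing effect of anharmonicity in [13]. We know of no existence or stability theorem for the states of [1].

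Our purpose is to settle both questions for all quantum numbers.

1. Every state exists and can be continued from its linear limit, for any number of components (Proposition 1).
2. The sharp condition for $\mu_2<\mu_1$ with $n_2>n_1$ is $\kappa<1$, whatever the quantum numbers (Theorem 1).
3. Every state can be stabilized, for almost all dispersion coefficients (Theorem 2).

Section II introduces the model, the continuation and the TF background. Section III states and proves the two theorems. Section IV gives conclusions and open problems.

## II. Model and methods

### A. Theoretical setup

We take the Manakov model of [1] with $m$ components,
$$
i\partial_t\psi_j=-\tfrac12\kappa_j^2\partial_x^2\psi_j+V\psi_j+\sum_k|\psi_k|^2\psi_j,\qquad V=\tfrac12x^2,\quad\kappa_1=1,
$$
and write $\kappa=\kappa_2$ when $m=2$. For $0\le\rho\in L^1$, let $E_0(\kappa,\rho)<E_1(\kappa,\rho)<\cdots$ be the eigenvalues of
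$$
H(\kappa,\rho)=-\tfrac12\kappa^2\partial_x^2+V+\rho .
$$

A state $\mathcal S_{n_1\dots n_m}$ is a solution $\psi_j=e^{-i\mu_jt}U_j(x)$ in which $U_j$ is real, has exactly $n_j$ zeros, and has finite mass $N_j=\int U_j^2>0$. Thus $\mu_j=E_{n_j}(\kappa_j,\rho)$ with $\rho=\sum U_j^2$. A *scalar state* is the case $m=1$.

The Bogoliubov-de Gennes (BdG) problem for the eigenvalue $\lambda=-i\omega$ is
$$
L_+a=\omega b,\qquad L_-b=\omega a, \tag{1}
$$
where $L_-=\operatorname{diag}(H(\kappa_j,\rho)-\mu_j)$ and $(L_+)_{jk}=(L_-)_{jk}+2U_jU_k$. The Krein charge of an eigenvector is $\operatorname{Re}\langle a,b\rangle$; see, e.g., [14]. It vanishes if $\omega$ is not real or if the eigenvector starts a Jordan chain.

We call a state *strongly stable* if no eigenvector with $\omega\neq0$ has zero charge. All $\lambda$ are then purely imaginary, and the nonzero ones are semisimple.

### B. Linear limit continuation

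We use the parameters $(\mu_1,N_2,\dots,N_m)$, with $\mu_1\ge\mu_{10}=n_1+\frac12$ and $N_j\ge0$. Let $\varphi_j$ be the normalized $n_j$th eigenfunction of $H(\kappa_j,\rho)$. Call $(\rho,N_1)$, with $N_1\geq0$, *self-consistent* if
$$
\rho=\sum_jN_j\varphi_j^2,\qquad E_{n_1}(1,\rho)\ge\mu_1,\ \text{ with equality if }N_1>0 .
$$
When all masses are positive, this is a state $\mathcal S_{n_1\dots n_m}$. At $(\mu_{10},0,\dots,0)$ the only such pair is the linear limit $(0,0)$. A state is *connected to the linear limit* if both lie in a connected set of pairs whose other members are all states $\mathcal S_{n_1\dots n_m}$.

**Proposition 1.** *Over any compact parameter set, the self-consistent pairs form a compact set. Over any parameter path, they contain a continuum joining its two ends. There is $\theta_0>0$ such that $N_1>0$ whenever $\sum_{j\ge2}N_j<\theta_0(\mu_1-\mu_{10})$. At every such parameter with $N_2,\dots,N_m>0$, there is a state connected to the linear limit.*

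*Proof.* The min-max principle on the span of the first oscillator states gives
$$
E_{n_j}(\kappa_j,\rho)\le E_{n_j}(\kappa_j,0)+C\|\rho\|_1 . \tag{2}
$$
Hence $\varphi_j'$ and $x\varphi_j$ are bounded in $L^2$ on bounded sets of $\rho$. Since the levels are simple, $\rho\mapsto\varphi_j^2$ is continuous and compact in $L^1$.

If $U^2\le\rho$ and $H(\kappa,\rho)U=EU$, then $\int(VU^2+U^4)\le E\int U^2$. Therefore
$$
\int U^2\le\int\big[(E+1-V)U^2-U^4\big]\le\tfrac14\int(E+1-V)_+^2 . \tag{3}
$$
Choose $M$ larger than this bound for the largest $E=\mu_1$ in the parameter set. The map
$$
(\rho,N_1)\mapsto\Big(\sum_jN_j\varphi_j^2,\ \min\big\{M,\,[N_1+\mu_1-E_{n_1}(1,\rho)]_+\big\}\Big)
$$
is continuous and compact, and preserves a closed bounded convex set. By (3), no fixed point has $N_1=M$. Its fixed points are therefore exactly the self-consistent pairs.

The fixed points of a continuous family of compact self-maps of such a set, indexed by $[0,1]$, contain a continuum joining the two ends [15]. This proves the first two claims. The third follows from (2), and the last by taking a straight path from the linear limit. ∎

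Keeping only the first entry of the map gives, in the same way, a state for every vector of positive masses.

Compactness has a consequence that we use repeatedly. If $N_2,\dots,N_m\to0$ and $\mu_1\to\bar\mu>\mu_{10}$, then along a subsequence
$$
\rho\to U^2\ \text{uniformly},\qquad \mu_j\to E_{n_j}(\kappa_j,U^2), \tag{4}
$$
where $U$ is an $n_1$-node scalar state at $\bar\mu$.

### C. The Thomas-Fermi background

For an $n$-node scalar state at large $\mu$, set $U=\sqrt\mu\,u(z)$ and $z=\sqrt\mu\,x$, and define
$$
\epsilon=\frac1{\sqrt2\mu},\quad y=\epsilon z,\quad r=1-y^2,\quad \delta=(\epsilon^2/2)^{1/3},\quad W=|r|+\delta,\quad\Lambda=\ln\frac1\epsilon .
$$
Then $u''=2(u^2-r)u$. Constants may depend on $n$ but not on $\mu$ or on the state. The notation $\tilde O(\epsilon^\alpha)$ means $O(\epsilon^\alpha\Lambda^C)$.

Let $\eta\le1$ be the even positive solution. Gallo and Pelinovsky [8, Theorem 1, Proposition 2.1, Lemma 2.2 and property (H$_n$)] prove that for every $N$, uniformly in $z$,
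$$
\eta=\delta^{1/2}\Big[\sum_{i=0}^N\delta^i\nu_i(\sigma)+O(\delta^{N+1})\Big],\qquad\sigma=r/\delta .
$$
Here $\nu_0$ is the positive increasing Hastings-McLeod solution of $4\nu''+\sigma\nu-\nu^3=0$, and $\inf(3\nu_0^2-\sigma)>0$. The $\nu_i$ with $i\geq1$ are bounded. As $\sigma\to\infty$,
$$
\nu_0=\sigma^{1/2}\big(1-\tfrac12\sigma^{-3}+O(\sigma^{-6})\big),\qquad \nu_i=O(\sigma^{-5/2-2i}).
$$
Taking $N=5$ and using $\delta\sigma\le1$ gives
$$
r-\eta^2=\frac{\delta^3}{r^2}\Big[1+O\Big(\frac{\delta^3}{r^3}\Big)\Big]\ \ (r\ge\delta),\qquad \eta^2\asymp W\ \ (r\ge-\delta),\qquad 3\eta^2-r\asymp W . \tag{5}
$$

For $r\le-\delta$ we have $\eta''\ge2\delta\eta$, so $\eta$ decays outward at rate at least $\sqrt{2\delta}$. Integrating the equation from $z=0$, and using $\nu_0'>0$ in the edge layer, shows that $\eta$ decreases for $z>0$, with
$$
-\eta'\ge c\epsilon^2\ \text{ on }[1,1+1/\epsilon],\qquad|\eta'|\le C\epsilon^2|z|\ \text{ for }|y|\le\tfrac34 .
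$$

For $n\ge1$, let $z_1<\dots<z_n$ be the nodes, $d_k=z_{k+1}-z_k$ and $v=u/\eta$. Let $T_k=\pm\tanh(z-z_k)$, with the sign of $u'(z_k)$, and put $\phi_k=T_k'$ and $q_k=u-T_k$. The *cell* of $z_k$ is the set of points whose nearest node is $z_k$.

**Lemma 1.** *For large $\mu$, every $n$-node scalar state satisfies:*

*(a) $|z_k|\le C\Lambda$, and $0<1-|v|\le C\exp[-c\min(\operatorname{dist}(z,\text{nodes}),1/\epsilon)]$.*

*(b) $|q_k|+|q_k'|\le\tilde O(\epsilon^2)\,e^{2|z-z_k|}$ for all $z$.*

*(c) $d_k\ge\Lambda-C\ln\Lambda$ and $1-v^2\le\sum|\phi_k|+\tilde O(\epsilon)$. For $|z|=O(\Lambda)$, we have $u'=\sum\phi_k+\tilde O(\epsilon)$, and $u=T_k+\tilde O(\epsilon)$ in the cell of $z_k$.*

*(d) $w_k:=16e^{-2d_k}/\epsilon^2=k(n-k)\Lambda+O(\ln\Lambda)$.*

Part (d) agrees with the variational prediction of [10].

*Proof.* (a) We have $(\eta^2v')'=-2\eta^4(1-v^2)v$, and $\eta^2v'\to0$ at infinity. Integration over a component of $\{|v|>1\}$ shows that this set is empty. Uniqueness for the differential equation then gives $|v|<1$.

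Thus $\eta^2|v|'$ decreases between nodes. So $|v|$ is unimodal between nodes, and increases outward beyond the extreme ones.

In $|y|\le\frac34$, Sturm comparison bounds the length of any node-free interval on which $|v|\le\frac12$. Where $|v|\geq\frac12$, the function $f=1-|v|$ obeys $(\eta^2f')'\ge cf$. Comparison with exponentials gives the bound in (a) for $|y|\le\frac12$.

Next define
$$
I=\eta^6(1-v^2)^2-(\eta^2v')^2,\qquad\text{so that}\quad I'=(\eta^6)'(1-v^2)^2 .
$$
Since $I$ vanishes at infinity, it is positive and decreases with $|z|$ on each half-line. In particular $|v'|\le1-v^2$.

There are no nodes in $|y|\ge1$, where $|u|$ is convex. Let $Z=\max|z_k|$, and suppose after reflection that $Z=z_n\ge1$. Integrating $I'$ over $[Z,Z+\frac12]$ gives $I(Z)\ge\epsilon^4$.

Put $Z'=\min(Z,1/(2\epsilon))$. Some point of $[0,Z']$ is at distance at least $Z'/(2n+2)$ from all nodes. Monotonicity of $I$ then gives $\epsilon^4\le Ce^{-cZ'}$, so $Z\le C\Lambda$. Outward monotonicity of $|v|$ completes (a).

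(b) By (a), $I\le I(0)=\tilde O(\epsilon^2)$. Hence $|u'(z_k)|=1+\tilde O(\epsilon^2)$. Also
$$
q_k''=2(u^2+uT_k+T_k^2-1)q_k+2y^2u ,
$$
and the coefficient of $q_k$ has modulus at most 4. Gronwall's inequality for $2|q_k|+|q_k'|$ gives (b).

(c) Let $R=\frac12\Lambda-C\ln\Lambda$ with $C$ large. By (b), no other node lies within $2R$ of $z_k$, and $|q_k|+|q_k'|=\tilde O(\epsilon)$ within $R$ of it. At points farther than $R$ from all nodes, unimodality gives $1-|v|=\tilde O(\epsilon)$, and hence $v'=\tilde O(\epsilon)$. This proves (c).

(d) Take $T_k$ increasing, changing the sign of $u$ if necessary. Multiplying the equation for $q_k$ by $\phi_k$ and integrating gives
$$
\int\phi_k(3T_kq_k^2+q_k^3)=-\epsilon^2\int z^2u\phi_k=-2\epsilon^2z_k+\tilde O(\epsilon^4).
$$
On the left, the cell of $z_k$ and the non-adjacent cells contribute $\tilde O(\epsilon^3)$. In the cell of $z_{k+1}$, put $\Theta=\tanh(z-z_{k+1})$. There
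$$
q_k=-(1+\Theta)+\tilde O(\epsilon),\qquad|\phi_k|=4e^{-2d_k}\frac{1-\Theta}{1+\Theta}\,[1+\tilde O(\epsilon)] . \tag{6}
$$
This cell contributes $4e^{-2d_k}\int_{-1}^1(2-\Theta)\,d\Theta=16e^{-2d_k}$, up to $\tilde O(\epsilon^3)$. The left neighbor similarly gives $-16e^{-2d_{k-1}}$.

Thus $w_k-w_{k-1}=-2z_k+\tilde O(\epsilon)$, with $w_0=w_n=0$. Summing yields
$$
w_k=\frac2n\sum_{j\le k<i}(z_i-z_j)+\tilde O(\epsilon).
$$
By (a) and (c), $w_k\asymp\Lambda$. Hence $d_k=\Lambda+O(\ln\Lambda)$, and substituting this in the sum gives (d). ∎

## III. Analytical results

### A. Dark-anti-dark waves, dark-multi-dark waves, and more states

**Theorem 1.** *Let $m=2$ and $n_2>n_1\geq0$.*

*(i) If $\kappa\ge1$, every state $\mathcal S_{n_1n_2}$ has $\mu_2>\mu_1$.*

*(ii) If $\kappa<1$, there is $c>0$ such that for all large $\mu_1$ and every $\mu_2\in[\mu_1-c\mu_1^{1/3},\mu_1]$, a state $\mathcal S_{n_1n_2}$ exists and is connected to the linear limit.*

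*(iii) For fixed $\kappa<1$ and $n_1$, and any $n_1$-node scalar state $U$ at $\mu_1\to\infty$,*
$$
\#\{k:E_k(\kappa,U^2)<\mu_1\}=\frac{2\sqrt{1-\kappa^2}}{3\pi\kappa}\,\ln\mu_1+O(1).
$$

By (4), part (iii) counts the values of $n_2$ for which a weak second component has $\mu_2<\mu_1$. Part (ii) covers the TF end of every path of [1], on which $\mu_1-\mu_2$ tends to a positive constant. Part (i) proves that the line $\mu_1=\mu_2$ cannot be crossed at equal dispersion, as observed there.

The mechanism is the quantum pressure term in (5), known from [16]. It acts on the second component as an inverse-square attraction, which is supercritical exactly when $\kappa<1$. Logarithmic level counts for such potentials are classical [17].

*Proof.* (i) We have $\mu_2=E_{n_2}(\kappa,\rho)\ge E_{n_2}(1,\rho)>E_{n_1}(1,\rho)=\mu_1$.

(iii) By Sturm's theorem, we must count the zeros of a solution of
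$$
\kappa^2f''+2Qf=0,\qquad Q=r-u^2=(r-\eta^2)+\eta^2(1-v^2),
$$
where $v=1$ if $n_1=0$. Choose $C_1$ so that $1-v^2\le\epsilon^3$ for $|z|\ge C_1\Lambda$. Three regions contribute only $O(1)$ zeros.

- For $r\le0$, we have $Q\le0$.
- For $0\le r\le\delta$, we have $Q\le\delta$ on a length $O(\delta^{-1/2})$.
- For $|z|\le C_1\Lambda$, we have $Q\le C\epsilon^2+C\sum e^{-c|z-z_k|}$. Bargmann's bound on each half-cell limits the number of zeros to $2+C\int|z-z_k|Q_+=O(1)$. For $n_1=0$, use the origin in place of $z_k$.

In the remaining region, set $y=\tanh\tau$ and $f=G(\tau)\operatorname{sech}\tau$. By (5),
$$
\ddot G+\Big(\frac{r^2Q}{\kappa^2\delta^3}-1\Big)G=0,\qquad\frac{r^2Q}{\kappa^2\delta^3}-1=\gamma^2+O(\delta^3r^{-3})+O(\epsilon),
$$
with $\gamma^2=\kappa^{-2}-1$. The error has bounded integral in $\tau$. The Prüfer angle therefore advances by $\gamma$ times the $\tau$-length, up to $O(1)$. That length is $\ln(1/\delta)+O(1)=\frac23\ln\mu_1+O(1)$, which proves (iii).

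(ii) On the interval $\delta\le r\le B\delta$, $y>0$, the angle advances by $\frac12\gamma\ln B+O(1)$. Replacing $Q$ by $Q-c'\delta$ changes the coefficient by at most $c'B^2/\kappa^2$. Taking $B$ large and then $c'$ small, we retain at least $n_2+2$ zeros. Since $\mu_1\delta\asymp\mu_1^{1/3}$, there is $c>0$ such that
$$
E_{n_2}(\kappa,U^2)<\mu_1-2c\mu_1^{1/3} \tag{7}
$$
for all $n_1$-node scalar states at large $\mu_1$.

Next, we claim that a self-consistent pair with $N_1=0$ has $\mu_2>\mu_1$ when $\mu_1$ is large. Such a pair has $\rho=U_2^2$ and $E_{n_1}(1,\rho)\ge\mu_1$. The maximum principle gives $\rho\le\mu_2$, so $\mu_2\ge\mu_1-\mu_{10}$ is large.

The function $\kappa^{-1/2}U_2(\sqrt\kappa\,x)$ is an $n_2$-node scalar state at $\mu_2/\kappa$. In its scaled variables,
$$
H(1,\rho)-\mu_2=\mu_2\big(-\tfrac12\kappa^{-2}\partial_z^2-Q\big).
$$
By Lemma 1, $Q$ contains $n_2$ widely separated $\operatorname{sech}^2$ wells. An attractive well in one dimension admits a compactly supported trial function of negative energy. Using $n_2$ disjoint copies gives $\mu_1\le E_{n_2-1}(1,\rho)<\mu_2$, as claimed.

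Now fix a target $\mu_2^*\in[\mu_1-c\mu_1^{1/3},\mu_1]$, and take a parameter path with two legs.

- The first leg runs straight from the linear limit to $(\mu_1,N_2^0)$. We take $N_2^0>0$ so small that $N_1>0$ along it and, by (4) and (7), $\mu_2<\mu_2^*$ at its end.
- The second leg increases $N_2$ at fixed $\mu_1$ until (3) forces $\mu_2>\mu_1$.

Let $\mathcal C$ be the continuum of Proposition 1. Let $\mathcal A$ be its closed nonempty subset over the second leg where $\mu_2\ge\mu_2^*$.

By the boundary bumping theorem for continua, the component of $\overline{\mathcal C\setminus\mathcal A}$ containing the linear limit meets $\mathcal A$. At a meeting point, $\mu_2=\mu_2^*$. Over the second leg this component has $\mu_2\le\mu_1$, so the claim gives $N_1>0$ on it. ∎

### B. Stabilization of all states

**Theorem 2.** *Fix $m\ge2$ and any quantum numbers $n_1,\dots,n_m$. Let $\bar\mu$ be sufficiently large and satisfy*
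$$
\operatorname{dist}\Big(\sqrt{j(j+1)\ln\bar\mu},\ \mathbb Z+\tfrac12\Big)\ge(\ln\bar\mu)^{-1/4},\qquad1\le j<n_1 . \tag{8}
$$
*Then for all $(\kappa_2,\dots,\kappa_m)$ outside a null set, which is countable if $m=2$, there is $\beta>0$ with the following property. Every state $\mathcal S_{n_1\dots n_m}$ with*
$$
|\mu_1-\bar\mu|<\beta,\qquad0<N_2,\dots,N_m<\beta
$$
*is strongly stable. At each of these parameters, at least one such state exists and is connected to the linear limit.*

Condition (8) is empty for $n_1\le1$. In general it holds on a set of density one in the variable $\sqrt{\ln\bar\mu}$.

We first prove that the dense component is strongly stable by itself. We then show that the weak components can be detuned from it and from each other.

**Proposition 2.** *For large $\mu$ satisfying (8) with $n_1=n$, every $n$-node scalar state is strongly stable. Moreover, $L_+$ is invertible and $\omega=0$ has algebraic multiplicity two.*

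*Proof.* **Step 1: two quadratic forms.** Write $L_\pm=\mu\ell_\pm$, where $\ell_-=-\frac12\partial_z^2+u^2-r$ and $\ell_+=\ell_-+2u^2$. Put $\zeta=2\omega^2$ and
$$
\|f\|_*^2=\int\big(|f'|^2+W|f|^2\big),\qquad\mathcal X=\{f\perp u:\|f\|_*<\infty\}.
$$
Define $A(f,g)=\langle\ell_+f,g\rangle$ and, on $\mathcal X$, $K(f,g)=\langle\ell_-^{-1}f,g\rangle$. For $\omega\ne0$, Eq. (1) gives $0\neq a\in\mathcal X$, $\ell_-\ell_+a=\epsilon^2\zeta a$, and
$$
A(a,f)=\epsilon^2\zeta K(a,f)\quad\text{for all }f\in\mathcal X . \tag{9}
$$

If $\zeta$ is not real, then $A(a,a)=0$, because both forms are Hermitian. If $\zeta>0$, then $A(a,a)$ is a nonzero multiple of the charge. It therefore suffices to exclude solutions of (9) with $\zeta\le0$ or with $A(a,a)=0$. For $n=0$ both forms are positive and all claims follow, so let $n\ge1$.

We first note that
$$
A(p,p)\asymp\|p\|_*^2\qquad\text{if }p\perp\phi_1,\dots,\phi_n . \tag{10}
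$$
To see this, use a partition of unity on the scale $\Lambda/8$ around the nodes. The localization error is $O(\Lambda^{-2})\|p\|_*^2$. Near $z_k$, the operator $\ell_+$ differs by $o(1)$ from $-\frac12\partial_z^2+2-3\operatorname{sech}^2(z-z_k)$. The latter has the zero mode $\phi_k$ and is at least $\frac32$ on its orthogonal complement. Away from the nodes, $3u^2-r\ge cW$ by (5) and Lemma 1(c).

**Step 2: the soliton modes.** With $t=z-z_k$, define
$$
g_k=u\coth t,\qquad\Phi_k=-\ell_-g_k=\frac{u\cosh t-u'\sinh t}{\sinh^3t}\in\mathcal X .
$$
Replacing $u$ by $T_k$ in the last expression gives $\phi_k$. Hence
$$
\Phi_k-\phi_k=\frac{q_k\cosh t-q_k'\sinh t}{\sinh^3t}=\frac1{\sinh^3t}\int_0^t(q_k-q_k'')\sinh t'\,dt' .
$$
The function $q_k-q_k''$ vanishes at $t=0$. By its equation, it is $\tilde O(\epsilon^2)$ in $C^2[-1,1]$.

Together with Lemma 1(b), this shows that $\Phi_k-\phi_k$ and its derivative are bounded both by $\tilde O(\epsilon^2)$ and by $C(1+y^2)e^{-2|t|}$. The same bounds hold for $\ell_+\phi_k=(y^2+3u^2-3T_k^2)\phi_k$. Consequently
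$$
|A(\Phi_k,f)|\le\tilde O(\epsilon^2)\|f\|_* . \tag{11}
$$

Define real symmetric matrices by $A(\Phi_j,\Phi_k)=-2\epsilon^2\mathsf M_{jk}$ and $K(\Phi_j,\Phi_k)=-2\mathsf G_{jk}$. Since $K(\Phi_j,f)=-\langle g_j,f\rangle$, Lemma 1(c) gives $\mathsf G=1+\tilde O(\epsilon)$.

In computing $\mathsf M$, we may replace $\Phi_k$ by $\phi_k$. Entries with $|j-k|\ge2$ are $\tilde O(\epsilon^2)$. For neighbors, (6) gives
$$
A(\phi_k,\phi_{k+1})=12e^{-2d_k}\int_{-1}^1(1-\Theta)^2d\Theta+\tilde O(\epsilon^3)=2\epsilon^2w_k+\tilde O(\epsilon^3).
$$
The exact identity $\ell_+u'=-2\epsilon^2zu$ and Lemma 1(c) give the row sums
$$
\sum_jA(\phi_k,\phi_j)=-2\epsilon^2+\tilde O(\epsilon^3).
$$
Thus $\mathsf M=1+\mathsf D+\tilde O(\epsilon)$, where
$$
(\mathsf D\xi)_k=w_k(\xi_k-\xi_{k+1})+w_{k-1}(\xi_k-\xi_{k-1}).
$$

The matrix $\mathsf D$ is nonnegative and annihilates constants. With the weights $k(n-k)$, it acts triangularly on polynomials in $k$, with diagonal entries $j(j+1)$; compare [10]. By Lemma 1(d), the eigenvalues of $\mathsf M$ are therefore
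$$
1+\tilde O(\epsilon)\qquad\text{and}\qquad j(j+1)\ln\mu+O(\ln\ln\mu),\quad1\le j<n . \tag{12}
$$
So both $A$ and $K$ are negative definite on $\mathcal X_s=\operatorname{span}\{\Phi_k\}$.

**Step 3: the sound modes.** Let $\mathcal X_p$ be the $K$-orthogonal complement of $\mathcal X_s$ in $\mathcal X$, and put $J[f](z)=\int_{-\infty}^zuf$. Since $|g_k|\le C\eta$ and $\int\eta^2/W\,dz\le C/\epsilon$,
$$
|\langle g_k,f\rangle|+\sup|J[f]|\le C\epsilon^{-1/2}\|f\|_* .
$$

Write $h\in\mathcal X_p$ as $h=p+\sum c_k\Phi_k$, with $p\in\mathcal X$ orthogonal to all $\phi_k$. The conditions $K(\Phi_j,h)=0$ give $|c|\le C\epsilon^{-1/2}\|p\|_*$. By (10) and (11),
$$
A(h,h)\asymp\|p\|_*^2,\qquad|A(\Phi_k,h)|\le\tilde O(\epsilon^{3/2})\|p\|_* . \tag{13}
$$

To estimate $K(h,h)$, observe that $J[\Phi_k]=-u^2/(2\sinh^2t)$. This vanishes at every node except $z_k$. We can thus choose $\hat p=p+\sum\hat c_k\Phi_k$, with $|\hat c|\le C\epsilon^{-1/2}\|p\|_*$, so that $J[\hat p]$ vanishes at all nodes.

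The function $f=\ell_-^{-1}\hat p$ satisfies $uf'-u'f=-2J[\hat p]$, so it vanishes at the nodes too. The ground-state representation on each nodal interval gives $K(\hat p,\hat p)=2\int|J[\hat p]|^2/u^2$. Hence
$$
K(h,h)=2\int\frac{|J[\hat p]|^2}{u^2}+2(\hat c-c)^*\mathsf G(\hat c-c)\ \ge0 . \tag{14}
$$

Within unit distance of a node, $|J[\hat p]|^2\le C|t|^3\epsilon^{-1}\|p\|_*^2$. Elsewhere, $u^2\ge c\eta^2$. The contributions of these neighborhoods, of $J[\hat p-p]$, and of the last term in (14) are therefore all $O(\epsilon^{-1})\|p\|_*^2$.

For $z>0$ with $r\le\delta$, the decay of $\eta$ and $p\perp u$ give
$$
|J[p](z)|^2\le C\delta^{-1/2}\eta(z)^2\int_z^\infty|p|^2 .
$$
The integral of the last factor over this half-line is at most $C\epsilon^{-1}\|p\|_*^2$. The left edge is treated identically. Altogether,
$$
\epsilon^2K(h,h)\le C\epsilon^2\int_{r\ge\delta}\frac{|J[p]|^2}r\,dz+C\epsilon^{2/3}\|p\|_*^2 . \tag{15}
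$$

**Step 4: zero and imaginary frequencies.** A Hermitian form that is negative definite on one subspace and positive definite on a complement has no kernel. For $\zeta\le0$, this applies to $A-\epsilon^2\zeta K$ on $\mathcal X_s\oplus\mathcal X_p$. So (9) has no nonzero solution with $\zeta\le0$.

The same observation, with (10), shows that $\ell_+$ is invertible. The case $\zeta=0$ then gives $\langle\ell_+^{-1}u,u\rangle\ne0$. Thus the Jordan chain at $\omega=0$ has length exactly two.

**Step 5: eigenvectors with zero charge.** Suppose that $a=s+h\ne0$ solves (9) with $A(a,a)=0$, where $s=\sum\xi_k\Phi_k$ and $h\in\mathcal X_p$. Normalize $A(h,h)=1$.

By (12) and (13), $A(s,h)=\tilde O(\epsilon^{1/2})|A(s,s)|^{1/2}$. Hence
$$
A(s,s)=-1+o(1),\qquad c\,\epsilon^{-1}\Lambda^{-1/2}\le|\xi|\le C\epsilon^{-1}.
$$
Testing (9) with the $\Phi_k$ gives $|(\mathsf M-\zeta\mathsf G)\xi|\le\tilde O(\epsilon^{1/2})|\xi|$. So $\zeta$ is within $o(1)$ of one of the numbers (12).

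Since $l(l+1)=(l+\frac12)^2-\frac14$ and $(\ln\mu)^{1/4}\gg\ln\ln\mu$, condition (8) implies
$$
|\zeta|\le C\Lambda,\qquad|\zeta-l(l+1)|\ge\tfrac12\quad\text{for all }l\ge1 . \tag{16}
$$

Let $P_l(y)$ be the Legendre polynomials. Direct differentiation, using $\ell_-u=0$ and $\ell_+u'=-2\epsilon yu$, gives the exact identity
$$
\ell_+\ell_-(uP_l)=\epsilon^2\big[l(l+1)uP_l+Y_l\big],\qquad Y_l=\tfrac12u''P_l''+\epsilon u'P_l'''+\tfrac14\epsilon^2uP_l'''' .
$$
Here derivatives of $P_l$ are taken in $y$. It follows that
$$
[\zeta-l(l+1)]\,\langle a,uP_l\rangle=\langle a,Y_l\rangle . \tag{17}
$$

Take $l\le\Lambda$. Markov's inequality gives $|P_l^{(i)}|\le l^{2i}e^{l^2(|y|-1)_+}$. This growth is dominated by the decay $e^{-c(|y|-1)/\delta}$ of $u$ and $u'$. Also,
$$
|u''|\le2\eta\big(|r-\eta^2|+1-v^2\big).
$$
With (5) and Lemma 1(c), these bounds give $\|Y_l/\sqrt W\|_2=\tilde O(1)$.

Because $\int T_kT_k'=\int T_k'T_k''=0$, both $\langle\Phi_k,uP_l\rangle$ and $\langle\Phi_k,Y_l\rangle$ are $\tilde O(\epsilon)$. Now $a=p+\sum(\xi_k+c_k)\Phi_k$, with $\|p\|_*\asymp1$ and $|\xi+c|\le C/\epsilon$. Equations (16) and (17), together with $p\perp u$, yield
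$$
\langle p,uP_l\rangle=\tilde O(1),\qquad0\le l\le\Lambda . \tag{18}
$$

Regard $F=up$ as a function of $y$. Then $\int|F|^2dy\le C\epsilon$. By Cauchy-Schwarz and the decay of $\eta$, also $\int_{|y|>1}|FP_l|\,dy\le C\epsilon^{5/6}$ for $l\le\Lambda$.

Expand $F=\sum F_lP_l$ on $[-1,1]$. By (18), $F_l=\tilde O(\epsilon^{5/6})$ for $l\le\Lambda$. Integration gives
$$
\epsilon J[p]=\tilde O(\epsilon^{5/6})-\sum_{l\ge1}\frac{F_l\,rP_l'}{l(l+1)} .
$$
We use $\int rP_l'P_{l'}'\,dy=l(l+1)\int P_lP_{l'}\,dy$ and $\int_{r\ge\delta}dy/r=O(\Lambda)$. Then (15) becomes
$$
\epsilon^2K(h,h)\le\frac C\epsilon\sum_{l>\Lambda}\frac{|F_l|^2\|P_l\|_2^2}{l(l+1)}+\tilde O(\epsilon^{2/3})\le\frac C{\Lambda^2}.
$$
Finally, testing (9) with $h$ gives $1+o(1)=\zeta\epsilon^2K(h,h)=O(1/\Lambda)$, a contradiction. ∎

*Proof of Theorem 2.* The $n_1$-node scalar states at $\bar\mu$ form a compact set. They are isolated because $L_+$ is invertible, so there are finitely many. Fix one of them, $U$, and abbreviate $E_k(\kappa)=E_k(\kappa,U^2)$.

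*The limiting spectrum.* At $N_2=\dots=N_m=0$, Eq. (1) splits into $m$ blocks. The first is covered by Proposition 2. Block $j\ge2$ has the frequencies
$$
\omega=\pm[E_k(\kappa_j)-E_{n_j}(\kappa_j)],
$$
with $b=\pm a$ and hence nonzero charge. Every block contributes multiplicity two at $\omega=0$.

The limiting problem is thus strongly stable unless two blocks share a nonzero frequency, or
$$
E_k(\kappa_j)+E_l(\kappa_j)=2E_{n_j}(\kappa_j)\quad\text{for some }k<n_j<l . \tag{19}
$$
These are countably many real-analytic conditions on $(\kappa_2,\dots,\kappa_m)\in(0,\infty)^{m-1}$ [18]. We show that none of them holds identically.

As $\kappa\to\infty$, $E_k(\kappa)=\kappa(k+\frac12)+O(1)$. This disposes of coincidences between blocks, and of (19) unless $k+l=2n_j$.

For the remaining case, rescale $x=\sqrt\kappa\,X$, so that
$$
H/\kappa=-\tfrac12\partial_X^2+\tfrac12X^2+\mathcal W,\qquad\mathcal W=\kappa^{-1}U^2(\sqrt\kappa X).
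$$
Let $\mathcal H_k$ be the Hermite functions. First-order perturbation theory has error $O(\|\mathcal W\mathcal H_k\|_1^2)$, and gives
$$
E_k-\kappa(k+\tfrac12)\sim\begin{cases}\kappa^{-1/2}\,\mathcal H_k(0)^2\int U^2,&k\text{ even},\\[2pt] \kappa^{-3/2}\,\mathcal H_k'(0)^2\int x^2U^2,&k\text{ odd}.\end{cases}
$$

The indices $k$ and $l$ have the same parity. If $n_j$ has the opposite parity, the terms of order $\kappa^{-1/2}$ in (19) cannot cancel. Otherwise, use
$$
\sqrt\pi\,\mathcal H_{2i}(0)^2=\alpha_i:=\frac1\pi\int_0^\pi\sin^{2i}\theta\,d\theta,\qquad\sqrt\pi\,\mathcal H_{2i+1}'(0)^2=2(\alpha_0+\dots+\alpha_i).
$$
The first sequence is strictly convex and the second is strictly concave. So (19) again fails for large $\kappa_j$.

The exceptional dispersion coefficients therefore form a null set, which is countable if $m=2$. Fix coefficients outside this set for all the finitely many $U$.

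*Persistence.* Suppose that no $\beta$ works. Then there is a sequence of states as in (4), each with a normalized eigenvector of zero charge and $\omega\neq0$. Their BdG operators differ from the limiting one by bounded operators that tend to zero in norm.

These frequencies are bounded. Indeed, let $L_0=\operatorname{diag}H(\kappa_j,0)\ge0$. Equation (1) gives
$$
\|(L_0\mp\omega)(a\pm b)\|\le C(\|a\|+\|b\|),
$$
while zero charge means $\|a+b\|=\|a-b\|$. For one of the two signs, $\|(L_0\mp\omega)^{-1}\|\le1/|\omega|$. Hence $|\omega|\le C$.

Since the resolvent is compact, a subsequence converges to an eigenvector of the limiting problem with zero charge. Its frequency must be zero.

A small disc around zero contains total algebraic multiplicity $2m$ for the limiting problem, and hence for all nearby problems [18]. But for a state with all masses positive, $\omega=0$ itself already has multiplicity at least $2m$. The kernel of $L_-$ has dimension $m$. By the Fredholm alternative, $\{a:L_+a\in\ker L_-\}$ has dimension at least $m$. No nonzero frequency can therefore lie in the disc, which is a contradiction.

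Existence and the connection to the linear limit follow from Proposition 1, after reducing $\beta$. ∎

For two components, apply Theorem 2 along a sequence $\bar\mu\to\infty$, and use (4) and (7).

**Corollary.** *For all but countably many $\kappa\in(0,1)$ and every pair $n_2>n_1\ge0$, there are strongly stable states $\mathcal S_{n_1n_2}$ with $\mu_2<\mu_1$, connected to the linear limit, at arbitrarily large $\mu_1$.*

For more components, note that $E_k(\kappa,U^2)$ decreases to $\min(V+U^2)$ as $\kappa\to0$. Choosing $\kappa_2,\kappa_3,\dots$ successively small therefore gives an open set of coefficients on which $\mu_1>\mu_2>\dots>\mu_m$. So every permutation of the quantum numbers, as proposed in the outlook of [1], is realized by a stable state.

## IV. Conclusions and future challenges

We have extended the numerical catalog of [1] to a theorem for all quantum numbers and any number of components. For two components, the restriction $\kappa<(2n_1+1)/(2n_2+1)$ is replaced by the sharp condition $\kappa<1$. No choice of quantum numbers is inherently unstable, and in particular $\mathcal S_{25}$ and $\mathcal S_{35}$ can be stabilized.

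The stability proved here is spectral. It holds when all components but the first are weak, and outside a null set of dispersion coefficients. We have not computed the size of $\beta$ or the required size of $\bar\mu$. Our results therefore do not conflict with the instabilities found along the particular paths of [1].

It remains to determine the stable regions for comparable masses, and whether the exceptional coefficients can be removed by varying $\bar\mu$. Another question is whether the logarithmic count of Theorem 1 also limits $n_2$ for a strong second component.
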